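\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\e}{{\rm e}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\hbox to\hsize{\hfill December 2026 }}

\bigskip \vspace{3\baselineskip}

\begin{center}
{\bf \large A sharp bound on small instantons and the axion mass\\ in asymptotically safe QCD}

\bigskip

\bigskip

{\large \bf Abstract}
\end{center}
\noindent
{\small I prove a Bogomolny-type bound for the effective action of QCD with any number of massive vector-like quarks, valid for every gauge field and exact in the quark masses. It determines the large-$N_f$ tunnelling exponent throughout the region where mass insertions were argued to give a heavy axion in asymptotically safe QCD. The exponent is that of the Standard Model, so the proposed enhancement is absent. At one loop, massive quarks in any colour representation lower the weight of every instanton, and instantons smaller than $1/{\rm TeV}$ change $m_a^2$ by less than one part in $10^5$.}

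\vspace{1cm}

The Peccei-Quinn solution of the strong CP problem \cite{PQ} promotes the QCD vacuum angle to a field, $\theta=a/f_a$. The mass of the resulting axion \cite{WW} is set by the topological susceptibility, $m_a^2f_a^2=\chi$. In ordinary QCD $\chi\simeq(75.5~{\rm MeV})^4$ \cite{chi}, and this number underlies the searches for the invisible axion \cite{KSVZ}. However, $\chi$ receives contributions from topological fluctuations of all sizes, so it may be sensitive to coloured particles far above the confinement scale.

This sensitivity has been studied since the 1980s \cite{early,FR}. Kobakhidze \cite{K} considered the KSVZ model with a large number $N_f$ of vector-like triplet quarks, and assumed that the coupling reaches the ultraviolet fixed point $\alpha_s^*=6\pi/(N_f+6)$ \cite{Holdom} at a scale $\mu^*$. Closing the quark zero modes with mass insertions, he obtained an instanton weight proportional to $\e^{-0.042N_f}(m_f/\mu^*)^{N_f}$, and hence a very heavy axion. Instantons in safe theories were examined further in \cite{SS}. General power-counting rules were given in \cite{NDA}, and estimates with many vector-like quarks have appeared recently \cite{CS,BCG}. These estimates use the small-mass form of the quark determinant. Its full mass dependence is known numerically for a fundamental quark in the field of a single instanton \cite{DHLM}. Even that does not decide the matter at large $N_f$. When $N_f\alpha_s$ is not small, the quark determinant competes with the classical action, the instanton ceases to be a saddle point, and some other configuration could dominate.

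In this note I bound the weight of all configurations at once. Consider Dirac quarks with masses $0<m_i\le\mu^*$, in colour representations with Dynkin indices $T_i$ ($T=1/2$ for a triplet). For a Euclidean gauge field $A$, define
\begin{equation}
s=\frac{1}{16\pi^2}\int\tr_{\bf 3}\,F_{\mu\nu}F_{\mu\nu}~,\qquad
k=\frac{1}{16\pi^2}\int\tr_{\bf 3}\,F_{\mu\nu}\tilde F_{\mu\nu}~,
\label{sk}
\end{equation}
so that $k$ is the topological charge and $s\ge|k|$. Let $\Pi_\mu=-i\partial_\mu-A_\mu$ and $Q=\gamma_\mu\Pi_\mu$. Integrating out the quarks gives
\begin{equation}
\Gamma[A]=S_*\,s-\sum_i\ln\frac{\det(iQ_i+m_i)}{\det(iQ_i+\mu^*)}~,\qquad S_*=\frac{2\pi}{\alpha_s^*}~,
\label{action}
\end{equation}
where a constant is subtracted so that $\Gamma[0]=0$. With $S_*\propto N_f$, this is the complete action at leading order in $1/N_f$. The Pauli-Villars mass $\mu^*$ stops the running at the value $\alpha_s^*$, and this is how I represent the fixed point.\footnote{The existence of the large-$N_f$ fixed point is disputed \cite{ABD}. The bound below holds for any $\alpha_s^*>0$, and for any regulator with a non-negative proper-time weight.} As in \cite{K}, one-loop matching relates $\alpha_s^*$ to the Standard Model coupling extrapolated to $\mu^*$:
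\begin{equation}
S_{\rm SM}\equiv\frac{2\pi}{\alpha_{\rm SM}(\mu^*)}=S_*+\frac43\sum_iT_i\ln\frac{\mu^*}{m_i}~.
\label{match}
\end{equation}
The main result is that, for every smooth gauge field,
\begin{equation}
\boxed{~\Gamma[A]\ \ge\ |k|\,\min\{S_{\rm SM},\,3S_*\}~.~}
\label{main}
\end{equation}
For $\alpha_s^*\le3\alpha_{\rm SM}(\mu^*)$ the bound is sharp: $|k|S_{\rm SM}$ is the infimum of $\Gamma$ in the sector of charge $k$. I show below that this range contains all parameters for which the mass-insertion estimate of \cite{K} is exponentially enhanced.

To define the determinants, let $A$ be a smooth connection on a four-torus of any side $\ell$, regarded as a field on $\mathbb{R}^4$ that is periodic up to gauge transformations. Integrals are over one cell, and $\Tr$ denotes the trace per cell. Equivalently, one replaces $\Pi_\mu$ by $\Pi_\mu+q_\mu$, takes the ordinary trace on the torus, and averages over the Bloch momentum $q\in[0,2\pi/\ell]^4$. I leave this shift implicit. An instanton on $\mathbb{R}^4$ is recovered by cutting off its $1/r^3$ singular-gauge tail at a large radius and sending this radius and $\ell$ to infinity. For a representation of dimension $n$ and index $T$, put
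\begin{equation}
Z=\Tr\e^{-t\Pi^2},\quad Z_0=\frac{n\ell^4}{(4\pi t)^2},\quad
\Delta=Z_0-Z,\quad K=\Tr\e^{-tQ^2}-4Z_0~,
\label{traces}
\end{equation}
where only the last trace includes spin. Then Eq.~(\ref{action}) means
\begin{equation}
\Gamma[A]=S_*\,s+\frac12\sum_i\int_0^\infty\frac{dt}{t}
\left(\e^{-m_i^2t}-\e^{-\mu^{*2}t}\right)K_i(t)~.
\label{proper}
\end{equation}
I will prove that, for all $A$ and all $t>0$,
\begin{align}
&0\le\Delta(t)\le Ts/6~,\label{I}\\
&K(t)\ge2T|k|-4\Delta(t)~,\label{II}\\
&K(t)\ge0~.\label{III}
\end{align}
The lower bound in (\ref{I}) is the known diamagnetic inequality \cite{HSU}. The upper bound is the key step, and to my knowledge it is new. Its constant is optimal, because the standard heat-kernel expansion gives $\Delta(0^+)=Ts/6$.

These inequalities imply (\ref{main}) as follows. Together they give $K_i\ge\frac23\xi T_i(3|k|-s)$ for any $0\le\xi\le1$. The weight multiplying $K_i$ in (\ref{proper}) is non-negative and integrates to $\ln(\mu^*/m_i)$. Using (\ref{match}),
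\begin{equation}
\Gamma[A]\ge S_*\,s+\frac{\xi}{2}\,(S_{\rm SM}-S_*)(3|k|-s)~.
\label{xi}
\end{equation}
If $S_{\rm SM}\le3S_*$, take $\xi=1$. The right-hand side becomes $|k|S_{\rm SM}+\frac12(3S_*-S_{\rm SM})(s-|k|)$, which is at least $|k|S_{\rm SM}$. Otherwise take $\xi=2S_*/(S_{\rm SM}-S_*)<1$, for which it equals $3|k|S_*$.

I now prove (\ref{I}). The argument combines a sum rule, in the spirit of \cite{HS}, and the double-commutator bound on the Duhamel two-point function \cite{DLS} with the Yang-Mills gradient flow. Let $H=\Pi^2$ have eigenvalues $E_a$ at fixed $q$, and write
\begin{equation}
z_{ab}=\frac t2(E_a-E_b)~,\qquad
w_{ab}=\e^{-t(E_a+E_b)/2}\sum_\mu|\langle a|\Pi_\mu|b\rangle|^2\ge0~.
\end{equation}
Sums over $a,b$ below include the average over $q$. The torus trace of $\e^{-tH}$ is periodic in $q$, since a shift by $2\pi/\ell$ is implemented by the unitary operator $\e^{2\pi ix_\mu/\ell}$. Its Laplacian in $q$ therefore averages to zero. Under $q\to q+\delta$ we have $H\to H+2\delta\cdot\Pi+\delta^2$, so second-order perturbation theory gives the sum rule
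\begin{equation}
0=-8tZ+4t^2\sum_{a,b}w_{ab}\frac{\sinh z_{ab}}{z_{ab}}~.
\label{sumrule}
\end{equation}
Inserting complete sets of states also gives
\begin{equation}
-\partial_tZ=\sum_{a,b}w_{ab}\cosh z_{ab}~,\qquad
\Tr\!\left(C\e^{-tH}\right)=\frac4t\sum_{a,b}w_{ab}\,z_{ab}\sinh z_{ab}~,
\label{spectral}
\end{equation}
where $C=[\Pi_\mu,[H,\Pi_\mu]]$. For real $z$ one has $\cosh z-\sinh z/z\le(z/3)\sinh z$. Indeed, the coefficient of $z^{2j}$, $j\ge1$, is $2j/(2j+1)!$ on the left and $(2j+1)/3$ times this on the right. Hence
\begin{equation}
-\partial_tZ-\frac{2Z}{t}\le\frac{t}{12}\,\Tr\!\left(C\e^{-tH}\right).
\label{diff}
\end{equation}
From $[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$ and $[\Pi_\mu,X]=-iD_\mu X$ one finds $[H,\Pi_\mu]=i\{\Pi_\nu,F_{\nu\mu}\}$, and then
\begin{equation}
C=2F_{\mu\nu}F_{\mu\nu}-\{\Pi_\nu,J_\nu\}~,\qquad J_\nu=D_\mu F_{\mu\nu}~.
\label{C}
\end{equation}
The diamagnetic inequality \cite{HSU} states that on $\mathbb{R}^4$ the colour matrix $\langle x|\e^{-tH}|x\rangle$ has norm at most $(4\pi t)^{-2}$. This gives $\Delta\ge0$. Since $F_{\mu\nu}F_{\mu\nu}$ is a non-negative matrix whose trace integrates to $32\pi^2Ts$, it also gives
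\begin{equation}
\Tr\!\left(F_{\mu\nu}F_{\mu\nu}\,\e^{-tH}\right)\le\frac{2Ts}{t^2}~.
\label{dia}
\end{equation}

The second term in (\ref{C}) vanishes on classical solutions. For a general field it is a derivative along the gradient flow
\begin{equation}
\partial_\tau A_\nu=J_\nu~,\qquad A|_{\tau=0}=A~.
\end{equation}
On a compact four-manifold this flow, started from smooth data, stays smooth for all $\tau\ge0$ \cite{Waldron}, and it does not increase $s$. Along it $\partial_\tau H=-\{\Pi_\nu,J_\nu\}$, so that $\partial_\tau Z=t\,\Tr(\{\Pi_\nu,J_\nu\}\e^{-tH})$. Substitute this, (\ref{C}) and (\ref{dia}) into (\ref{diff}). Since $t^2Z_0$ is constant, the result is
\begin{equation}
\left(\partial_t-\frac1{12}\,\partial_\tau\right)\left[t^2\Delta(t,\tau)\right]\le\frac T3\,t\,s(\tau)~.
\end{equation}
Integrate along the line $\tau=(t_1-t)/12$, from $t=0$ to $t=t_1$. The flowed fields form a smooth compact family, so $\Delta$ stays bounded as $t\to0$ and the lower endpoint contributes nothing. Thus
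\begin{equation}
t_1^2\,\Delta(t_1,0)\le\frac T3\int_0^{t_1}dt\;t\;s\!\left(\frac{t_1-t}{12}\right)\le\frac{T}{6}\,t_1^2\,s(0)~,
\end{equation}
which proves (\ref{I}).

Inequality (\ref{II}) separates the orbital and spin parts of the determinant, as has been done in QED \cite{Fry}. Write $Q^2=H+V$ with $V=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$, and let $Z_\pm$ be the traces of $\e^{-tQ^2}$ over the two chiralities. The spin trace of $V$ vanishes on each chirality. In the basis $|a,\sigma\rangle$, where $\sigma=1,2$ labels spin, convexity of the exponential gives
\begin{equation}
Z_\pm\ge\sum_{a,\sigma}\e^{-tE_a-t\langle a,\sigma|V|a,\sigma\rangle}\ge2Z~.
\label{peierls}
\end{equation}
By the index theorem $|Z_+-Z_-|=2T|k|$. Therefore $Z_++Z_-\ge4Z+2T|k|$, which is (\ref{II}). For an (anti-)self-dual field $V$ vanishes on one chirality, and (\ref{II}) is an equality.

Inequality (\ref{III}) is needed only when $\alpha_s^*>3\alpha_{\rm SM}(\mu^*)$. It is a paramagnetic inequality of the type conjectured in \cite{HSS}. That conjecture fails when a scalar potential is allowed \cite{AS}, while a related bound on the determinant is known on the lattice \cite{BFS}. Following an idea of Vafa and Witten \cite{VW}, I use the topology of the family of Dirac operators labelled by $q$. Let $d=dq_\mu\,\partial/\partial q_\mu$, with $dq_\mu$ anticommuting with the $\gamma_\nu$, and let $\mathbb{A}=\sqrt t\,Q+d$. Then $\mathbb{A}^2=tQ^2+\sqrt t\,dq_\mu\gamma_\mu$. The transgression formula for the Chern character \cite{QB} reads
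\begin{equation}
\partial_t\,{\rm Str}\,\e^{-\mathbb{A}^2}=-d\;{\rm Str}\left(\frac{Q}{2\sqrt t}\,\e^{-\mathbb{A}^2}\right),
\end{equation}
where Str is the torus trace weighted by $\gamma_5$. Both forms are periodic in $q$. The $q$-average of the four-form part of ${\rm Str}\,\e^{-\mathbb{A}^2}$ is therefore independent of $t$. Expanding in $dq_\mu$, this average is, up to a sign,
\begin{equation}
\Omega=t^2\epsilon_{\mu\nu\kappa\lambda}\int d^4u\;
\Tr\!\left(\gamma_5\,P^{u_0}\gamma_\mu P^{u_1}\gamma_\nu P^{u_2}\gamma_\kappa P^{u_3}\gamma_\lambda P^{u_4}\right),
\label{Omega}
\end{equation}
where $P=\e^{-tQ^2}$ and the integral covers the simplex $u_j\ge0$, $\sum_ju_j=1$, of volume $1/24$. As $t\to0$, only the leading $t^{-2}$ term of the trace survives. This term is the same as for $A=0$, where $P$ commutes with the $\gamma_\mu$. Hence $|\Omega|=4t^2Z_0$ for all $t$. On the other hand, the $\gamma$ matrices are unitary, so H\"older's inequality with exponents $1/u_j$ bounds each of the 24 traces in (\ref{Omega}) by $\Tr P$ in modulus. Thus $4t^2Z_0\le t^2\,\Tr P$. This is (\ref{III}), and the proof of (\ref{main}) is complete.

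Next, consider an (anti-)self-dual field of any charge, for which $s=|k|$ and $K=2T|k|-4\Delta$. Eq.~(\ref{proper}) becomes
\begin{align}
\Gamma[A]&=|k|S_{\rm SM}+2\sum_i\left[W_i(m_i)-W_i(\mu^*)\right],\label{sd}\\
W(m)&=\int_0^\infty\frac{dt}{t}\,\e^{-m^2t}\left[\frac{T|k|}{6}-\Delta(t)\right].\label{W}
\end{align}
The bracket in (\ref{W}) is $O(t)$ at small $t$. So $W\to0$ when the solution is dilated to a size $\rho\gg1/m$, which establishes the sharpness of (\ref{main}). For the same reason $W(\mu^*)$ disappears if the regulator is removed. Each quark then multiplies the Standard Model one-loop instanton weight by $f=\e^{-2W(m)}$. By (\ref{I}) the bracket in (\ref{W}) lies between $0$ and $T|k|/6$, and so
\begin{equation}
f\le1~,\qquad 0\le\frac{d\ln f}{d\ln m}\le\frac23\,T|k|~.
\label{f}
\end{equation}
This holds for every representation, every mass and every point of the multi-instanton moduli space, with no condition on the coupling. At finite $\mu^*$ the factor is $f(m)/f(\mu^*)$, which is again at most one.

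Eq.~(\ref{f}) shows where the enhancement in \cite{K} comes from. For a triplet and a single instanton, 't~Hooft's result \cite{tH} is $f\to\e^{2\alpha(1/2)}(m\rho)^{1/3}$ as $m\rho\to0$, with $\alpha(1/2)=0.145873$. Since $f/(m\rho)^{1/3}$ cannot increase with $m$,
\begin{equation}
f\le\min\left\{1,~\e^{2\alpha(1/2)}(m\rho)^{1/3}\right\},
\label{envelope}
\end{equation}
in agreement with the large-mass expansion $f=1-2/(75m^2\rho^2)+\dots$ \cite{DHLM}. By (\ref{match}), the weight used in \cite{K} can be written as
\begin{equation}
\e^{-S_{\rm est}}\equiv\e^{-S_*+2N_f\alpha(1/2)}\left(\frac{m_f}{\mu^*}\right)^{N_f}
=\e^{-S_{\rm SM}}\left[\e^{2\alpha(1/2)}\left(\frac{m_f}{\mu^*}\right)^{1/3}\right]^{N_f}.
\label{est}
\end{equation}
The square bracket is the small-mass form of $f$ at $\rho=1/\mu^*$. It exceeds one precisely when $m_f/\mu^*>\e^{-6\alpha(1/2)}\simeq0.42$, and there it violates (\ref{envelope}). A modest error per flavour is thus raised to the power $N_f$. Moreover, $\ln(\mu^*/m_f)<1$ in this region, and $S_*=(N_f+6)/3$, so (\ref{match}) gives $S_{\rm SM}<3S_*$. The sharp branch of (\ref{main}) applies, and no deformation of the instanton can restore the enhancement.

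The consequence for the axion follows directly. The Standard Model one-loop density is $D_{\rm SM}\,d\rho/\rho^5$, where \cite{tH,RS}
\begin{equation}
D_{\rm SM}=c\,Y\,x^6\e^{-x}~,\qquad x=\frac{2\pi}{\alpha_{\rm SM}(1/\rho)}~,
\end{equation}
and $c\simeq0.0144$ for six flavours in the $\overline{\rm MS}$ scheme. The factor $Y$ comes from closing the zero modes of the ordinary quarks. It is of order $10^{-23}$ \cite{CS}, but I will use only $Y\le1$. Consider instantons smaller than $1/M$, and write $x=x_M+7u$ with $u=-\ln(M\rho)$. Using (\ref{f}) and $(1+7u/x_M)^6\le\e^{42u/x_M}$, their one-loop contribution obeys
\begin{equation}
f_a^2\,\delta m_a^2=2\int_0^{1/M}\frac{d\rho}{\rho^5}\,D_{\rm SM}\prod_if_i
\ \le\ \frac{2c\,x_M^6\,\e^{-x_M}}{3-42/x_M}\,M^4~.
\label{mass}
\end{equation}
The right-hand side does not depend on the number, masses or representations of the heavy quarks. For $M=1$~TeV, $x_M\simeq71$ and it is about $2\cdot10^{-10}~{\rm GeV}^4$, less than $10^{-5}\chi$. Table~\ref{table1} takes $M=\mu^*$ and compares the bounds with the four benchmarks of \cite{K} in which small instantons were found to dominate the axion mass.

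\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\mu^*$ & \multicolumn{2}{c|}{$10^5$ GeV} & \multicolumn{2}{c|}{$10^{10}$ GeV}\\
\hline
$N_f$ & 200 & 250 & 400 & 500\\
\hline
$m_f/\mu^*$ & 0.77 & 0.90 & 0.83 & 0.96\\
\hline\hline
$S_{\rm est}$, Eq.~(\ref{est}) & 62 & 39 & 91 & 46\\
\hline
$\inf\Gamma$ for $k=1$, Eq.~(\ref{main}) & \multicolumn{2}{c|}{103} & \multicolumn{2}{c|}{184}\\
\hline\hline
Mass quoted in \cite{K} & $9.2\cdot10^{-9}$ & $1.1\cdot10^{-4}$ & $1.8\cdot10^{-15}$ & $3\cdot10^{-3}$\\
\hline
Upper bound, Eq.~(\ref{mass}) & \multicolumn{2}{c|}{$5\cdot10^{-18}$} & \multicolumn{2}{c|}{$8\cdot10^{-35}$}\\
\hline
\end{tabular}
\end{center}
\vspace{-0.3cm}
\caption{\small Tunnelling exponents and small-instanton axion masses $(\delta m_a^2)^{1/2}$, the latter in units of $\mu^{*2}/f_a$. The formulae are evaluated with $2\pi/\alpha_{\rm SM}(\mu)=71+7\ln(\mu/{\rm TeV})$. The factor $Y$ is omitted, as it is in \cite{K}.}
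\label{table1}
\end{table}

So far the quark masses have been constants. One might hope to do better by closing the zero modes with loops of the Peccei-Quinn scalar $\phi=(v+h+i\eta)/\sqrt2$. Suppose that $\phi$ is weakly coupled and that all the heavy quarks have the same Peccei-Quinn charges. Each pair of zero modes then gives a factor $y\rho\int\phi\,\psi_0^\dagger\psi_0$, where $y$ is the Yukawa coupling, and $\phi^*$ never appears. The only available contraction is
\begin{equation}
\langle\delta\phi(x)\,\delta\phi(0)\rangle=\frac12\int\frac{d^4p}{(2\pi)^4}\,\e^{ipx}
\left[\frac1{p^2+m_h^2}-\frac1{p^2}\right],
\end{equation}
which is of order $m_h^2\ln(m_h|x|)$ at short distances. For $m_h\rho\ll1$ a loop is therefore proportional to $y^2m_h^2\rho^2=4\lambda(m_f\rho)^2$, with $\lambda$ the quartic coupling. It is a radiative correction to two mass insertions. In particular, the $\rho$-independent factor $y^2/16\pi^2$ from radial exchange, which produces the ultraviolet-dominated terms of \cite{CS}, is cancelled by the exchange of $\eta$.

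Coloured scalars behave in the opposite way. A complex scalar of mass $m_s$ adds $\int dt\,t^{-1}(\e^{-m_s^2t}-\e^{-\mu^{*2}t})\Delta$ to the action, so after matching it multiplies the instanton weight by $\e^{W(m_s)}\ge1$. The known enhancement by light scalars \cite{FR,KY} thus keeps its sign at every mass and for every self-dual field. A quark together with two complex scalars in the same representation gives $\e^{2[W(m_s)-W(m_f)]}$, which can exceed one only if $m_s<m_f$.

In summary, a strong coupling produced by massive quarks does not by itself produce a heavy axion, because the same quarks suppress topological fluctuations by at least as much. Eqs.~(\ref{main}) and (\ref{I})--(\ref{III}) are exact statements about the action (\ref{action}) and the heat traces. Their use for tunnelling amplitudes is semiclassical. The exponent is controlled at leading order in $1/N_f$, to all orders in $N_f\alpha_s$, whereas the prefactor in (\ref{mass}) is a one-loop result. The bounds do not cover additional Yukawa interactions that close the zero modes without Peccei-Quinn breaking, or an enlarged colour group. Nor do they cover the quark condensation suggested as a second possibility in \cite{K}, which would require dynamics beyond the $1/N_f$ expansion.

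For $\alpha_s^*>3\alpha_{\rm SM}(\mu^*)$ I have established the exponent $S_{\rm SM}$ for self-dual fields, but only $3S_*$ for general ones. The inequality $K(t)\ge\frac43T|k|$ would close this gap. I have not proved it, and it would be worth deciding whether it holds.

\end{document}
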